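\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\DG}{\mathsf{D}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\tod}{\overset{d}{\longrightarrow}}
\newcommand{\toP}{\overset{\P}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
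\newtheorem{remark}[theorem]{Remark}

\title{Fluctuations of short paths in first passage\\ percolation on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the weight $W_n$ and the number of edges $H_n$ of the optimal path between two vertices of the complete graph with independent edge weights $Z^{s_n}$, where $\P(Z\le z)\sim\lambda z$ as $z\downarrow0$ and $s_n\to0$. Eckhoff, Goodman, van der Hofstad and Nardi found the first order asymptotics when $s_n\log n\to\infty$ and $s_n^2\log n\to0$. We determine the asymptotic joint law for every null sequence $(s_n)$. As soon as $s_n\log n\to\infty$, the weight has Gumbel fluctuations, and the hopcount is asymptotically independent of it and close in total variation to a discrete Gaussian with variance parameter $s_n^2\log n$. This gives the conjectured two-point concentration and central limit theorem, and describes the window between them. The results extend to a class of laws that includes $n$-independent ones. They rest on a necessary and sufficient condition, valid for arbitrary continuous edge weights, for the nearly optimal paths to form a Poisson process.
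\end{abstract}

\section{Introduction and Results}

When goods or messages travel through a network, two features of the cheapest route matter: what it costs and how many links it uses. First passage percolation models the costs by random edge weights. The complete graph is the simplest network on which one can see how both features depend on the law of these weights.

Give the edges of the complete graph $K_n$ on $\{1,\dots,n\}$ independent weights $X_e$ with a continuous distribution function $F_n$, $F_n(0)=0$. Let $\cS$ be the set of self-avoiding paths from $1$ to $2$. A path $\p\in\cS$ has $|\p|$ edges and weight $w(\p)=\sum_{e\in\p}X_e$. Almost surely a single path minimizes $w$. We write $W_n$ for its weight and $H_n$ for its number of edges, the \emph{hopcount}. The scale of the smallest weights at a vertex is a solution $u_n$ of $nF_n(u_n)=1$.

Let $E$ be exponential with mean one. The case $X_e\eqd E$ is classical, see Janson \cite{Jan99}. Bhamidi and van der Hofstad \cite{BH12} treated $X_e\eqd E^s$ for fixed $s>0$, and proposed to classify the universality classes of the model. In their setting $H_n$ is asymptotically normal with mean $s\log n$ and variance $s^2\log n$, and the fluctuations of $W_n$ are described by a Gumbel variable and two martingale limits of a branching process. Eckhoff, Goodman, van der Hofstad and Nardi let $s=s_n$ depend on $n$. They studied $s_n\to\infty$ in \cite{EGHN1,EGHN2} and $s_n\to0$ in \cite{EGHN13}. The main theorem of \cite{EGHN13} concerns $X_e\eqd Z^{s_n}$, where the distribution function of $Z$ is $C^2$ near zero with positive derivative. It gives
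\begin{equation}\label{LLN}
\frac{W_n}{u_ns_n\log n}\toP\e,\qquad \frac{H_n}{s_n\log n}\toP1,
\end{equation}
provided that $s_n\log n\to\infty$ and $s_n^2\log n\to0$. The following conjectures are stated in the discussion section of \cite{EGHN2}, and in part already in \cite[Section 1.2]{EGHN13}.
\begin{itemize}
\item If $s_n\log n\to\infty$ and $s_n^2\log n\to0$, then $H_n$ is concentrated on two consecutive values.
\item If $s_n\to0$ and $s_n^2\log n\to\infty$, then $H_n$ obeys a central limit theorem, and $W_n$ has a Gumbel limit without martingale terms.
\end{itemize}
In the second regime even \eqref{LLN} was left open.

In the present article we prove both conjectures for $Z^{s_n}$, with no smoothness assumption, and for a class of further distributions. We also determine the behaviour for all remaining null sequences $(s_n)$.

Unspecified limits refer to $n\to\infty$, and \emph{whp} means with probability tending to one. We write $a_n\sim a_n'$ if $a_n/a_n'\to1$, $\dtv$ for the total variation distance (the largest difference between the probabilities of an event), $X$ for a generic edge weight, and $\Lambda$ for a standard Gumbel variable, so that $\P(-\Lambda>x)=\exp(-\e^x)$. Positive constants $c,C$ may change from line to line.

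\subsection{Results}

Let $F_n^{*k}$ be the distribution function of the weight of a path with $k$ edges, and put
\begin{equation}\label{defM}
m_k(x)=n^{k-1}F_n^{*k}(x),\qquad M_n(x)=\sum_{k\ge2}m_k(x).
\end{equation}
For $k=o(\sqrt n)$, $m_k(x)$ is asymptotic to the expected number of paths with $k$ edges and weight at most $x$. The function $M_n$ is finite and continuous, and grows from $0$ to $\infty$ (Lemma~\ref{renewal_lem}). Fix $b_n$ with $M_n(b_n)=1$, and let $\pi_n$ be the probability distribution $\pi_n(k)=m_k(b_n)$, $k\ge2$. Define $\theta_n$ and $\phi_n$ by
\begin{equation}\label{deftheta}
n\,\E\big[\e^{-\theta_nX}\big]=1,\qquad \frac1{\phi_n}=n\,\E\big[\theta_nX\e^{-\theta_nX}\big].
\end{equation}
For $\kappa\in\R$ and $v>0$, the \emph{discrete Gaussian} $\DG(\kappa,v)$ is the law on $\Z$ with weights proportional to $\e^{-(k-\kappa)^2/2v}$. We write
\[
\Theta(\kappa,v)=\frac1{\sqrt{2\pi v}}\sum_{k\in\Z}\e^{-(k-\kappa)^2/2v}.
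\]
Throughout, $Z$ is a positive random variable whose distribution function $G$ is continuous and satisfies $G(z)\sim\lambda z$ as $z\downarrow0$, for some $\lambda>0$.

\begin{theorem}\label{main_thm}{\bf(Joint law of weight and hopcount)}
Let $X_e\eqd Z^{s_n}$ with $s_n\to0$ and $s_n\log n\to\infty$, and put $v_n=s_n^2\log n$.

\noindent(a) The limits \eqref{LLN} hold, $\theta_n\sim1/(\e s_nu_n)$ and $\phi_n\sim s_n$. Uniformly in $x\in\R$ and $S\subseteq\N$,
\begin{equation}\label{joint_eq}
\P\big(\theta_n(W_n-b_n)\le x,\ H_n\in S\big)=\big(1-\exp(-\e^x)\big)\,\pi_n(S)+o(1).
\end{equation}
(b) There is a sequence $\kappa_n=\phi_n\log n+o(1)$ such that
\begin{equation}\label{DG_eq}
\dtv\big(H_n,\DG(\kappa_n,v_n)\big)\to0.
\end{equation}
If $\liminf v_n>0$, then $\theta_nb_n=\log(n/s_n)-\log\Theta(\phi_n\log n,v_n)+o(1)$.

\noindent(c) Suppose in addition that
\begin{equation}\label{rate_eq}
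G(z)=\lambda z\big(1+O(1/|\log z|)\big)\qquad\text{as }z\downarrow0.
\end{equation}
Then (a) and (b) also hold with $s_n$ in place of $\phi_n$ and $\theta_n^\circ=(\lambda n\Gamma(1+1/s_n))^{s_n}$ in place of $\theta_n$.
\end{theorem}

Condition \eqref{rate_eq} is much weaker than the $C^2$ assumption in \cite{EGHN13}. The two conjectures are the extreme cases of Theorem~\ref{main_thm}.

\begin{corollary}\label{conj_coro}{\bf(Concentration and central limit theorem)}
In the setting of Theorem~\ref{main_thm} the following hold, and under \eqref{rate_eq} they also hold with $(\theta_n^\circ,s_n)$ in place of $(\theta_n,\phi_n)$.

\noindent(a) If $s_n^2\log n\to0$, then $|H_n-\phi_n\log n|\le\frac12+\eps$ whp for every $\eps>0$. In particular, $H_n\in\{\lfloor\phi_n\log n\rfloor,\lceil\phi_n\log n\rceil\}$ whp.

\noindent(b) If $s_n^2\log n\to\infty$, then, with $\mathcal N$ standard normal and independent of $\Lambda$,
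\[
\Big(\theta_nW_n-\log\frac n{s_n},\ \frac{H_n-\phi_n\log n}{\sqrt{s_n^2\log n}}\Big)\tod(-\Lambda,\mathcal N).
\]
\end{corollary}

These results depend only on the shape of $F_n$ on the scale $u_n$.

\begin{definition}\label{reg_def}{\bf(Regular edge weights)}
Let $j\in\{1,2\}$, $s_n\to0$ and $s_n\log n\to\infty$. We call $(F_n)$ \emph{$C^j$-regular} with parameter $(s_n)$ if
\begin{itemize}
\item[(i)] there are functions $h_n$ such that, on every compact subinterval of $(0,\infty)$, we have $h_n\to\log$ in $C^j$ and $nF_n(xu_n)=(1+o(1))\,\e^{h_n(x)/s_n}$ uniformly in $x$;
\item[(ii)] there is a constant $C_0$ such that $nF_n(xu_n)\le x^{C_0/s_n}$ for all $x\ge2$ and all large $n$.
\end{itemize}
\end{definition}

The factor $1+o(1)$ in (i) means that $F_n$ need not have a density.

\begin{theorem}\label{class_thm}{\bf(The universality class)}
Theorem~\ref{main_thm}(a) holds for all $C^1$-regular edge weights. Theorem~\ref{main_thm}(b) and Corollary~\ref{conj_coro}(a),(b) hold for all $C^2$-regular edge weights.
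\end{theorem}

The next example does not depend on $n$. For $\alpha>2$, \eqref{LLN} was proved for it in \cite[Theorem 1.2]{EGHN13}.

\begin{corollary}\label{alpha_coro}{\bf(The $\e^{-(E/\rho)^{1/\alpha}}$ case)}
Let $X_e\eqd\e^{-(E/\rho)^{1/\alpha}}$ with $\rho>0$ and $\alpha>1$. Then Theorem~\ref{main_thm}(a),(b) hold with $s_n=(\log n)^{-1+1/\alpha}/(\alpha\rho^{1/\alpha})$. Thus $H_n$ is asymptotically normal for $\alpha<2$, asymptotically discrete Gaussian with $v_n=1/(4\rho)$ for $\alpha=2$, and concentrated on two values for $\alpha>2$.
\end{corollary}

The second derivative in Theorem~\ref{class_thm} is needed: both conjectures about the hopcount fail for $C^1$-regular weights.

\begin{proposition}\label{counter_prop}{\bf($s_n$ does not determine the hopcount fluctuations)}
There are $C^1$-regular edge weights with $s_n^2\log n\to0$ and $\max_k\P(H_n=k)\to0$. For every $\varsigma>0$ there are $C^1$-regular edge weights with $s_n^2\log n\to\infty$ and $(H_n-\phi_n\log n)/\sqrt{s_n^2\log n}\tod\varsigma\mathcal N$.
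\end{proposition}

We next remove the assumption $s_n\log n\to\infty$. The edge $\{1,2\}$ may now be optimal. For $x\ge0$ let
\[
m_k^\circ(x)=\frac{(\theta_n^\circ x)^{k/s_n}}{n\,\Gamma(1+k/s_n)},\qquad M^\circ(x)=\sum_{k\ge2}m_k^\circ(x),
\]
and let these functions vanish for $x<0$.

\begin{theorem}\label{all_thm}{\bf(All null sequences)}
Let $X_e\eqd Z^{s_n}$ with $s_n\to0$. Assume that $s_n\log n$ is bounded or that \eqref{rate_eq} holds. Then, uniformly in $x\in\R$ and $S\subseteq\{2,3,\dots\}$,
\begin{align}
\P(W_n>x)&=(1-F_n(x))\,\e^{-M^\circ(x)}+o(1),\label{all_W}\\
\P(W_n\le x,\ H_n\in S)&=\sum_{k\in S}\int_{-\infty}^x(1-F_n(y))\,\e^{-M^\circ(y)}\,dm_k^\circ(y)+o(1).\label{all_H}
\end{align}
\end{theorem}

The results above come from a Poisson approximation that assumes nothing about $F_n$ beyond continuity. Let $W_n'$ be the minimal weight of a path in $\cS$ with at least two edges, so that $W_n=\min\{X_{\{1,2\}},W_n'\}$. For $t>0$ let $\Xi_t$ be the point process of the pairs $(w(\p),|\p|)$ with $\p\in\cS$, $|\p|\ge2$ and $w(\p)\le t$. Let $\Pi_t$ be the Poisson process on $(0,t]\times\{2,3,\dots\}$ whose intensity gives mass $m_k(x)$ to $(0,x]\times\{k\}$. Finally, put
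\[
V_n(t)=n\,\E\big[M_n(t-X)^2\big].
\]

\begin{theorem}\label{poisson_thm}{\bf(Criterion for Poisson approximation)}
For every $A\ge1$ there are $c,C>0$ such that, for all $n\ge3$, all continuous $F_n$ and all $t>0$ with $M_n(t)\le A$,
\[
cV_n(t)-\frac Cn\le\P(W_n'>t)-\e^{-M_n(t)}\le\dtv(\Xi_t,\Pi_t)\le C\Big(V_n(t)^{1/4}+\frac{(\log n)^5}n\Big).
\]
Consequently, $M_n(W_n')\tod E$ if and only if $V_n(t_n)\to0$ whenever $M_n(t_n)$ is bounded.
\end{theorem}

We call $(F_n)$ \emph{Poissonian} when these equivalent conditions hold.

\begin{theorem}\label{free_thm}{\bf(The extent of the Poisson regime)}

\noindent(a) Let $(F_n)$ be any sequence of continuous distributions for which $\min_{i\ne1}X_{\{1,i\}}/u_n\toP1$ and $H_n\toP\infty$. Then $(F_n)$ is Poissonian, and $M_n(W_n)\tod E$.

\noindent(b) For an arbitrary positive sequence $(s_n)$, the weights $Z^{s_n}$ are Poissonian if and only if $s_n\to0$.
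\end{theorem}

The first hypothesis in (a) expresses ``$s_n\to0$'' without any regularity. The second cannot be dropped, see Remark~\ref{bounded_rem}.

\subsection{Discussion}

We begin with a heuristic. For $X_e\eqd Z^{s_n}$, under the probability measure $n\e^{-\theta_ny}F_n(dy)$ the variable $\theta_nX$ is roughly Gamma distributed with mean and variance $1/s_n$. A nearly optimal path resembles a renewal process with these steps, run up to time $\theta_nb_n\approx\log n$. The number of renewals has mean about $s_n\log n$ and variance about $s_n^2\log n$. Its lattice structure remains visible unless this variance diverges, and this is the source of the factor $\Theta$.

The edges of such a path have weights close to $\e u_n$. A vertex has about $\e^{1/s_n}$ edges that are lighter than this. Two nearly optimal paths are therefore unlikely to begin with the same edge, and no martingale limits appear. The quantity $V_n(t)$ measures this effect: it is essentially the expected number of pairs of paths of weight at most $t$ that share their first edge and nothing else. The main point of Theorem~\ref{poisson_thm} is that this one type of overlap controls all others.

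Several tools come from earlier work. The decomposition of a path into excursions from another is taken from \cite[Section 2]{EGHN13}. Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH13} applied the Chen--Stein method to paths of bounded length in $K_n$. Conditional versions of that method give Cox limits on the hypercube \cite{KSS20} and, with a truncation, on sparse random graphs \cite{MM25}. Renewal sums like $M_n$ appear in \cite{DSS23,MM25}, and constants analogous to \eqref{deftheta} in \cite{EGHN2,DSS23}. Our estimate of $F_n^{*k}$ adapts the tilting of Bahadur and Ranga Rao \cite{BR60} and the smoothing of Stone \cite{Sto65} to a triangular array. What allows us to handle arbitrary $F_n$ is the inequality \eqref{decay_eq}, combined with a truncation based on the exchangeability of the weights along a path.

The picture for the different regimes is now as follows.

{\bf(i) $s_n\log n\to\gamma<\infty$.} Put $g_\gamma(k)=k\e^{-\gamma(1-1/k)}$, and let $\gamma>2\log2$. When $g_\gamma$ has a unique minimizer $k$ on $\N$, \cite[Theorem 1.4]{EGHN13} gives a Gumbel limit if $s_n\log n-\gamma=o((\log n)^{-1/2})$. Theorem~\ref{all_thm} needs no rate of convergence: with $M^\circ(b_n^\circ)=1$, it gives $H_n=k$ whp and $(k/s_n)(W_n/b_n^\circ-1)\tod-\Lambda$. When $k$ and $k+1$ both minimize $g_\gamma$ and $m_k^\circ(b_n^\circ)\to a$, it gives
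\[
\P\big(W_n/b_n^\circ-1>s_nx\big)\to\exp\big(-a\e^{kx}-(1-a)\e^{(k+1)x}\big).
\]

{\bf(ii) $s_n\log n\to\infty$ and $s_n^2\log n\to0$.} Concentration was known when $s_n\log n$ is an integer and $s_n^3(\log n)^2\log\log n\to0$ \cite[Section 5.2]{EGHN13}. Concentration on a single value, which was expected in \cite[Section 1.2]{EGHN13}, fails in general. To see this, let $Z=E$ and take integers $k_n\to\infty$ with $k_n^2=o(\log n)$. By Corollary~\ref{conj_coro}, $\P(H_n\le k_n)$ tends to one for $s_n=k_n/\log n$ and to zero for $s_n=(k_n+1)/\log n$. It is continuous in $s_n$, because the optimal path is almost surely unique. So it equals $1/2$ for an intermediate value.

{\bf(iii) $s_n\to0$ and $\liminf s_n^2\log n>0$.} Here \cite{EGHN13} gave a first order lower bound on $W_n$. Theorem~\ref{main_thm} gives the joint law, including a local limit theorem for $H_n$.

{\bf(iv) $s_n$ bounded away from zero.} Poisson approximation fails, by Theorem~\ref{free_thm}(b). The limit laws are found in \cite{BH12} for constant $s$, with extensions to other weights and graphs by Dey and Kim \cite{DK26}, and in \cite{EGHN2} for $s_n\to\infty$ with $s_n=o(n^{1/3})$. We do not study limit laws in this regime.

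\subsection{Outline}

Section~\ref{count_sec} collects counting estimates. In Section~\ref{poisson_sec} we prove Theorems~\ref{poisson_thm} and~\ref{free_thm}(a), after which only the functions $m_k$ need to be understood. They are analysed for regular weights in Section~\ref{df_sec}, and Theorem~\ref{class_thm} follows in Section~\ref{regular_sec}. Section~\ref{Z_sec} contains the proofs for $Z^{s_n}$. Corollary~\ref{alpha_coro} and Proposition~\ref{counter_prop} are proved in Section~\ref{examples_sec}. From now on we often drop the index $n$.

\section{Path counting}\label{count_sec}

Let $\cS(k)$ be the set of paths in $\cS$ with $k$ edges. Then
\begin{equation}\label{size_eq}
(1-k^2/n)\,n^{k-1}\le|\cS(k)|=\prod_{i=2}^k(n-i)\le n^{k-1}.
\end{equation}
Given $\p,\q\in\cS$, cut $\q$ at each of its visits to a vertex of $\p$. The pieces that are not edges of $\p$ are the \emph{excursions} of $\q$ from $\p$. Together they consist of the edges of $\q$ outside $\p$.

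\begin{lemma}\label{count_lem}{\bf(Overlapping paths)}
Let $\p\in\cS(k)$.

\noindent(a) The number of $\q\in\cS$ with exactly $\ell\ge1$ excursions from $\p$ and $j$ edges outside $\p$ is at most $(k+1)^{2\ell}\binom{j-1}{\ell-1}n^{j-\ell}$. It is zero if $\ell>k$.

\noindent(b) Suppose that $|\q|\ge k$, and that $\q$ shares an edge with $\p$ and has exactly one excursion. Then $\q$ consists of the first $i$ edges of $\p$, an excursion with $j\ge2$ edges, and the last $i'$ edges of $\p$, where $1\le i+i'\le k-1$. Given $i,i',j$, there are at most $n^{j-1}$ such paths.
\end{lemma}

\begin{proof}
(a) Choose the two endpoints of each excursion in order, then the lengths of the excursions, and then their $j-\ell$ inner vertices. The remaining parts of $\q$ are subpaths of $\p$, and are determined by their endpoints. Different excursions start at different vertices of $\p$ other than $2$, so $\ell\le k$.

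(b) Since $\q$ is self-avoiding, the excursion rejoins $\p$ beyond the vertex where it left. Moreover $j\ge k-i-i'\ge1$. If $j=1$, the excursion would be an edge of $\p$, which is impossible.
\end{proof}

Let $\mu$ be the measure with distribution function $nF$. Fix $t>0$, and let $Q_k$ be the restriction of $n^{-1}\mu^{\otimes k}$ to $\{y_1+\dots+y_k\le t\}$. This measure is exchangeable and has mass $m_k(t)$. For a Borel set $B$, let $f_B(y_1,\dots,y_k)$ be the fraction of the coordinates that lie in $B$. Then, for $k\ge2$,
\begin{equation}\label{fraction_eq}
\int f_B\,dQ_k=Q_k(y_1\in B)=\int_Bm_{k-1}(t-y)\,\mu(dy).
\end{equation}
Given $R>0$, call a weight $y$ \emph{cheap} if $nF(y)\le R$. As $F(X)$ is uniform on $(0,1)$, the cheap weights have $\mu$-measure at most $R$. Put
\[
U_R(t)=\int_{\{nF(y)\le R\}}M(t-y)\,\mu(dy).
\]

\begin{lemma}\label{renewal_lem}{\bf(Renewal inequalities)}
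The function $M$ is finite, continuous and non-decreasing, with $M(0)=0$ and $M(\infty)=\infty$. For $x\in\R$, $y\ge0$ and $t,R>0$,
\begin{gather}
M(x)=m_2(x)+\int M(x-z)\,\mu(dz),\label{renewal_eq}\\
M(x-y)\le\frac{M(x)}{\max\{1,nF(y)\}},\label{decay_eq}\\
\frac{U_R(t)^2}R\le V(t)\le M(t)U_R(t)+\frac{M(t)^2}R,\label{UV_eq}\\
V(t)\le nF(y)M(t)^2+M(t)M(t-y).\label{Vshift_eq}
\end{gather}
\end{lemma}

\begin{proof}
Markov's inequality gives
\begin{equation}\label{chernoff_eq}
m_k(x)\le n^{-1}\e^{\theta x}\big(n\E[\e^{-\theta X}]\big)^k\qquad\text{for all }\theta>0.
\end{equation}
Taking $\theta$ large shows that the series for $M$ converges locally uniformly. Also $M(\infty)=\sum_{k\ge2}n^{k-1}=\infty$. Summing $m_{k+1}(x)=\int m_k(x-z)\mu(dz)$ over $k\ge2$ gives \eqref{renewal_eq}. Restricting the integral to $z\le y$ gives $M(x)\ge nF(y)M(x-y)$, and hence \eqref{decay_eq}.

Recall that $V(t)=\int M(t-z)^2\mu(dz)$. The lower bound in \eqref{UV_eq} is the Cauchy--Schwarz inequality. For the upper bound, estimate one factor $M(t-z)$ by $M(t)$ if $z$ is cheap and by $M(t)/R$ otherwise, and use \eqref{renewal_eq}. Splitting the integral at $z=y$ instead gives \eqref{Vshift_eq}.
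\end{proof}

\section{Poisson approximation for the paths of small weight}\label{poisson_sec}

We use the Chen--Stein bound of Arratia, Goldstein and Gordon \cite[Theorem 2]{AGG89} in the following form. Let $(I_a)$ be a finite family of indicators. Suppose that each index $a$ has a neighbourhood $\mathcal B_a\ni a$ such that $I_a$ is independent of $(I_{a'})_{a'\notin\mathcal B_a}$. Then $(I_a)$ is within total variation distance $2(B_1+B_2)$ of a family of independent Poisson variables with the same means, where
\[
B_1=\sum_a\sum_{a'\in\mathcal B_a}\E[I_a]\,\E[I_{a'}],\qquad B_2=\sum_a\sum_{a'\in\mathcal B_a\setminus\{a\}}\E[I_aI_{a'}].
\]
We also use Harris' inequality \cite{Har60}: increasing events in independent random variables are positively correlated.

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{poisson_thm}]
All constants depend only on $A$, and we may assume that $n$ is large in terms of $A$. Write $V=V(t)$, and note that $V\le A^2$. The middle inequality holds because $W_n'>t$ exactly when $\Xi_t$ is empty.

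\emph{Step 1: Truncation.} Fix $R\ge4$. Call $(y_1,\dots,y_k)$ \emph{admissible} if $k=2$, or if $k\ge3$ and, for each $1\le i\le k$, fewer than $i/2$ of the first $i$ coordinates and fewer than $i/2$ of the last $i$ coordinates are cheap. A path with at least two edges is \emph{good} if its weight is at most $t$ and its vector of edge weights is admissible.

The running averages of an exchangeable sequence form a reverse martingale. Apply Doob's maximal inequality, from both ends, to the indicators of being cheap under the normalized measure $Q_k$. This gives $Q_k(\text{not admissible})\le4Q_k(y_1\text{ cheap})$. By \eqref{fraction_eq} and \eqref{UV_eq},
\begin{equation}\label{bad_eq}
\sum_{k\ge3}Q_k(\text{not admissible})\le4U_R(t)\le4\sqrt{RV}.
\end{equation}
Suppose that an admissible vector with $k\ge3$ has sum at most $t$. It has $j>k/2$ coordinates that are not cheap, so $j\ge2$ and
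\[
nA\ge n^jF^{*j}(t)\ge\prod_{i:\,y_i\text{ not cheap}}nF(y_i)\ge4^j\ge2^k.
\]
Hence good paths have at most $k_*=\lfloor\log_2(nA)\rfloor$ edges.

Let $\Xi'$ be the part of $\Xi_t$ that comes from good paths, and let $\Pi'$ be the Poisson process with the same intensity. This intensity is dominated by that of $\Pi_t$. By \eqref{size_eq} and \eqref{bad_eq}, the missing mass is at most $4\sqrt{RV}+Ak_*^2/n$. Therefore
\begin{equation}\label{trunc_eq}
\dtv(\Xi_t,\Xi')+\dtv(\Pi',\Pi_t)\le8\sqrt{RV}+Ak_*^2/n.
\end{equation}

\emph{Step 2: The Chen--Stein bound.} Partition $(0,t]$ into $2^r$ intervals of equal length. For each path $\p$ and each interval, consider the indicator that $\p$ is good and has weight in this interval. Two indices are neighbours when their paths share an edge. Different indicators of the same path have product zero. So, whatever the value of $r$,
\[
B_1=\sum_{\p\cap\q\ne\emptyset}\P(\p\text{ good})\,\P(\q\text{ good}),\qquad B_2=\sum_{\p\cap\q\ne\emptyset,\ \p\ne\q}\P(\p\text{ and }\q\text{ good}),
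\]
where $\p\cap\q$ is the set of common edges. As $r\to\infty$, the cell counts generate the $\sigma$-algebra of point configurations. Thus $\dtv(\Xi',\Pi')\le2(B_1+B_2)$.

Two paths with at least two edges that share an edge also share an inner vertex. For $|\p|\le k_*$ and $l\le k_*$, at most a fraction $k_*^2/(n-2)$ of the paths in $\cS(l)$ share an inner vertex with $\p$. Hence $B_1\le A^2k_*^2/(n-2)$.

\emph{Step 3: Pairs of good paths.} At the cost of a factor $2$, we restrict $B_2$ to pairs with $|\p|\le|\q|\le k_*$. Condition on the edge weights $y_1,\dots,y_k$ of a good path $\p$. By Lemma~\ref{count_lem}(a), the expected number of good $\q$ with two or more excursions is at most
\[
\sum_{\ell\ge2}\sum_{j=\ell}^{k_*}(k_*+1)^{2\ell}k_*^{\ell-1}n^{j-\ell}F^{*j}(t)\le A\sum_{\ell\ge2}(k_*+1)^{3\ell-1}n^{1-\ell}\le\frac{Ck_*^5}n.
\]
By Lemma~\ref{count_lem}(b), the paths $\q$ with one excursion contribute at most
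\begin{equation}\label{one_exc_eq}
\sum_{\substack{i,i'\ge0\\1\le i+i'\le k-1}}M\Big(t-\sum_{a\le i}y_a-\sum_{a>k-i'}y_a\Big).
\end{equation}
Let $k\ge3$. At least half of the $i+i'$ weights subtracted in \eqref{one_exc_eq} are not cheap. Applying \eqref{decay_eq} once for each weight bounds \eqref{one_exc_eq} by
\[
A\sum_{l\ge1}(l+1)R^{-l/2}\le6AR^{-1/2}.
\]
For $k=2$, \eqref{one_exc_eq} equals $M(t-y_1)+M(t-y_2)$. Summed over $\p\in\cS(2)$, this contributes at most
\[
2\int F(t-y)M(t-y)\,\mu(dy)\le2\sqrt{m_2(t)V},
\]
by the Cauchy--Schwarz inequality and $F^2\le F$. The expected number of good paths $\p$ is at most $A$, so $B_2\le C(k_*^5/n+R^{-1/2}+\sqrt V)$. Together with \eqref{trunc_eq}, this gives
\[
\dtv(\Xi_t,\Pi_t)\le C\big(\sqrt{RV}+R^{-1/2}+(\log n)^5/n\big).
\]
If $0<V\le1/16$, take $R=V^{-1/2}$. If $V=0$, let $R\to\infty$. If $V>1/16$, the claimed upper bound is trivial.

\emph{Step 4: The lower bound.} Condition on the weights $X_i=X_{\{1,i\}}$, $3\le i\le n$. The events $\{w(\p)>t\}$ are increasing in the other weights. For $j\ge2$ and $x\le t$ we have $F^{*j}(x)\le A/n$, and so $1-F^{*j}(x)\ge\exp(-\beta F^{*j}(x))$ with $\beta=(1-A/n)^{-1}\le2$. At most $n^{j-1}$ paths begin with $\{1,i\}$ and have $j$ further edges. Harris' inequality gives
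\[
\P(W_n'>t\mid X_3,\dots,X_n)\ge\prod_{i=3}^n\big(1-F(t-X_i)\big)\,\e^{-\beta M(t-X_i)}.
\]
For $a\in[0,1]$ and $z\in[0,2A]$ we have $(1-a)\e^{-z}\ge1-a-z+cz^2$. By \eqref{renewal_eq}, $\E[F(t-X)+M(t-X)]=M(t)/n$. Each factor therefore has expectation at least $1-(\beta M(t)-cV)/n$. The factors are independent, so
\[
\P(W_n'>t)\ge\e^{-M(t)+cV}-C/n\ge\e^{-M(t)}+c\,\e^{-A}V-C/n.
\]

\emph{Step 5: The equivalence.} For $a>0$ let $t_n(a)$ be the largest solution of $M_n(t)=a$. Then $M_n(W_n')>a$ exactly when $W_n'>t_n(a)$. By the inequalities just proved, the probability of this event tends to $\e^{-a}$ if and only if $V_n(t_n(a))\to0$. Since $V_n$ is non-decreasing, the last claim follows.
\end{proof}

The next lemma turns asymptotics for $m_k$ into asymptotics for $(W_n,H_n)$.

\begin{lemma}\label{compare_lem}
Let $M_n(T_n)=O(1)$ and $V_n(T_n)\to0$. For each $n$, let $\tilde m_k$, $k\ge2$, be continuous non-decreasing functions on $\R$ that vanish at $-\infty$ and have a finite sum $\tilde M$. Suppose that $\sum_{k\ge2}|m_k(x)-\tilde m_k(x)|\to0$ uniformly in $x\le T_n$. Then \eqref{all_W} and \eqref{all_H}, with $\tilde m_k,\tilde M$ in place of $m_k^\circ,M^\circ$, hold uniformly in $x\le T_n$ and $S$. For $x>T_n$ they hold up to an additional error of at most $(1-F(T_n))\e^{-\tilde M(T_n)}$.
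\end{lemma}

\begin{proof}
By Theorem~\ref{poisson_thm}, $\dtv(\Xi_{T_n},\Pi_{T_n})\to0$. The process $\Xi_{T_n}$ is independent of $X_{\{1,2\}}$, and the leftmost point $(y,k)$ of $\Pi_{T_n}$ has the (defective) law $\e^{-M(y)}dm_k(y)$. This gives both formulas for $x\le T_n$, with $m_k$ and $M$.

Replacing $M$ by $\tilde M$ in the exponent costs $o(1)$. The integrand in \eqref{all_H} is monotone with values in $[0,1]$. So, by integration by parts, replacing $m_k$ by $\tilde m_k$ costs at most $2\sup_{x\le T_n}\sum_k|m_k(x)-\tilde m_k(x)|$. Beyond $T_n$, the two sides of each formula move in the same direction, each by at most $(1-F(T_n))\e^{-\tilde M(T_n)}+o(1)$.
\end{proof}

\subsection{Edge weights without regularity}

\begin{proof}[Proof of Theorem~\ref{free_thm}(a)]
Let $t=t_n$ satisfy $M(t)\le A$. We must show that $V(t)\to0$.

We first show that $m_k(t)\to0$ for each fixed $k\ge2$. For $\p\in\cS(k)$, let $\mathcal E_\p$ be the event that $w(\p)\le t$, and that $\sum_{e\in\q\setminus\p}X_e>t$ for every $\q\in\cS$ with at least two edges outside $\p$. These two requirements are independent. By Lemma~\ref{count_lem}(a) and $j\le n$, at most $C_kn^{j-1}$ paths have $j$ edges outside $\p$, where $C_k=k(k+1)^{2k}$. Since $F^{*j}(t)\le A/n$ for $j\ge2$, Harris' inequality gives, for large $n$,
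\[
\P(\mathcal E_\p)\ge F^{*k}(t)\prod_{j\ge2}\exp\big(-2C_kn^{j-1}F^{*j}(t)\big)\ge F^{*k}(t)\,\e^{-2C_kA}.
\]
On $\mathcal E_\p$, a path of weight at most $t$ has at most one edge outside $\p$, so it visits only vertices of $\p$. Hence $\mathcal E_\p$ implies $H_n\le k$, and at most $(k-1)!$ of these events occur together. It follows that
\[
|\cS(k)|F^{*k}(t)\le(k-1)!\,\e^{2C_kA}\,\P(H_n\le k)\to0.
\]
Thus $m_k(t)\to0$, and consequently $\sum_{k\ge2}m_k(t)/k\to0$.

The hypothesis on the minimal weight at vertex $1$ says that $nF(au_n)\to0$ for $a<1$ and $nF(au_n)\to\infty$ for $a>1$. Fix $R$, and let $B$ be the set of cheap weights $y\ge\frac34u_n$. For $k\ge4$, exchangeability gives
\[
\int f_B^2\,dQ_k\le\frac{m_k(t)}k+Q_k(y_1,y_2\in B)\le\frac{m_k(t)}k+R^2m_{k-2}(t-\tfrac32u_n).
\]
By \eqref{decay_eq}, the sum over $k\ge4$ is at most $o(1)+R^2A/(nF(\frac32u_n))=o(1)$. The Cauchy--Schwarz inequality gives $\sum_{k\ge4}\int f_B\,dQ_k\to0$. So, by \eqref{fraction_eq},
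\[
U_R(t)\le A\,nF(\tfrac34u_n)+m_3(t)+\sum_{k\ge4}\int f_B\,dQ_k\to0.
\]
Now \eqref{UV_eq} gives $\limsup V(t)\le A^2/R$, and $R$ was arbitrary. Finally, $W_n=W_n'$ whp because $H_n\ge2$ whp.
\end{proof}

\begin{remark}\label{bounded_rem}
The hypothesis $H_n\toP\infty$ cannot be dropped. Let $d=\log n$. Spread mass $d/n$ uniformly over $[1,1+1/d]$, mass $n^{-1/2}$ over $[3,3+1/n]$, and the remaining mass over $[8,9]$. Then $\min_{i\ne1}X_{\{1,i\}}/u_n\toP1$. For $t=7+d^{-2}$ we have $m_2(t)\to1$, $m_3(t)\to3$ and $M(t)\to4$. But $V(t)\ge nF(1+d^{-2}/2)\,m_2(6+d^{-2}/2)^2\ge1/2$ for large $n$.
\end{remark}

\section{\texorpdfstring{The distribution of $w(\p)$ for regular edge weights}{The distribution of w(p) for regular edge weights}}\label{df_sec}

For the sake of Proposition~\ref{counter_prop}, we work in slightly greater generality. A \emph{profile} is a function $h\in C^2((0,\infty))$ such that
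\[
h'>0>h'',\qquad h=\log\text{ outside }[2,3],\qquad h(\e)=1,\qquad h'(\e)=1/\e.
\]
Define $\varsigma>0$ by $h''(\e)=-(\varsigma\e)^{-2}$. In Sections~\ref{df_sec} and~\ref{regular_sec} we assume that $(F_n)$ is $C^1$-regular, with the logarithm in Definition~\ref{reg_def}(i) replaced by a fixed profile $h$. The case needed for Theorem~\ref{class_thm} is $h=\log$, $\varsigma=1$.

We rescale the weights so that $u_n=1$, and write
\[
p=1/s_n,\qquad \gamma_n=s_n\log n,\qquad N=nF,\qquad \psi(\theta)=\log\int\e^{-\theta y}\mu(dy).
\]
Thus $p\to\infty$, $\gamma_n\to\infty$ and $p\gamma_n=\log n$. By \eqref{deftheta}, $\psi(\theta_n)=0$ and $1/\phi_n=-\theta_n\psi'(\theta_n)$. Let $\nu(dy)=\e^{-\theta_ny}\mu(dy)$, a probability measure. The function $h^*(\tau)=\max_y(h(y)-\tau y)$ is strictly decreasing, strictly convex and continuously differentiable on $(0,\infty)$. It satisfies $h^*(1/\e)=0$ and $(h^*)'(1/\e)=-\e$.

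\subsection{First order estimates}

\begin{lemma}\label{laplace_lem}
If $\tau_n\to\tau\in(0,\infty)$, then $\psi(p\tau_n)/p\to h^*(\tau)$ and $\psi'(p\tau_n)\to(h^*)'(\tau)$. In particular, $\theta_n\sim p/\e$ and $\phi_n\sim s_n$. For each $\eps\in(0,1)$ there is $c>0$ with $\nu(|y-\e|>\eps)\le\e^{-cp}$ for large $n$.
\end{lemma}

\begin{proof}
Put $\theta=p\tau_n$. Integration by parts gives $\e^{\psi(\theta)}=\theta\int_0^\infty\e^{-\theta y}N(y)\,dy$. Let $D$ be a sufficiently large constant. For large $n$, monotonicity of $N$ and Definition~\ref{reg_def} give
\begin{equation}\label{tails_eq}
\e^{-\theta y}N(y)\le D^{-p/2}\quad\text{for }y\le1/D,\qquad \e^{-\theta y}N(y)\le\e^{-p\tau y/2}\quad\text{for }y\ge D.
\end{equation}
On $[1/D,D]$ the integrand is $\exp(p(h(y)-\tau y+o(1)))$, uniformly. As $D$ can be arbitrarily large, the first limit follows. The derivatives converge because $\psi$ is convex. Since $h^*$ changes sign at $1/\e$, we get $\theta_n\sim p/\e$, then $\psi'(\theta_n)\to-\e$, and then $\phi_n\sim1/p$. Finally,
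\[
\nu(|y-\e|>\eps)\le\e^{-\theta_n(\e-\eps)}N(\e-\eps)+\theta_n\int_{|y-\e|>\eps}\e^{-\theta_ny}N(y)\,dy.
\]
This is at most $\e^{-cp}$ by the same estimates, because $h(y)<y/\e$ for $y\ne\e$.
\end{proof}

\begin{lemma}\label{local_lem}
We have $b_n\sim\e\gamma_n$. If $t=t_n\sim\e\gamma_n$ and $\eps\in(0,1)$, then $\sum_{|k-\gamma_n|\ge\eps\gamma_n}m_k(t)\to0$.
\end{lemma}

\begin{proof}
By \eqref{chernoff_eq} and Lemma~\ref{laplace_lem}, for fixed $\tau>0$ and uniformly in $k$ and $t$,
\begin{equation}\label{exp_eq}
p^{-1}\log m_k(t)\le\tau t-\gamma_n+k\big(h^*(\tau)+o(1)\big).
\end{equation}
Taking $\tau=(1+\eps)/\e$ shows that $M((1-\eps)\e\gamma_n)\to0$. For $t=(1+\eps)\e\gamma_n$ and $k=\lceil\gamma_n\rceil$,
\[
m_k(t)\ge n^{-1}N(t/k)^k=n^{h((1+\eps)\e)-1+o(1)}\to\infty.
\]
Hence $b_n\sim\e\gamma_n$.

Now let $t\sim\e\gamma_n$ and $\tau=1/\e+\delta$. The right-hand side of \eqref{exp_eq} is $\gamma_n(\e\delta+o(1))+k(h^*(\tau)+o(1))$, and $h^*(1/\e+\delta)\sim-\e\delta$ as $\delta\to0$. For a small fixed $\delta>0$, it is at most $-ck$ for all $k\ge(1+\eps)\gamma_n$. For a small fixed $\delta<0$, it is at most $-c\gamma_n$ for all $k\le(1-\eps)\gamma_n$. Summing over $k$ proves the claim.
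\end{proof}

The next estimate is responsible for the Gumbel limit and for the independence of weight and hopcount.

\begin{proposition}\label{shift_prop}{\bf(Shifting the level)}
For every $a\in\R$, uniformly in $x\le a$,
\[
\sum_{k\ge2}\big|m_k(b_n+x/\theta_n)-\e^x\pi_n(k)\big|\to0.
\]
\end{proposition}

\begin{proof}
Let $t\sim\e\gamma_n$, $\eps\in(0,1/2)$ and $B=\{y:|y-\e|>\eps\}$. We have $Q_k\le n^{-1}\e^{\theta_nt}\nu^{\otimes k}$ and $\theta_nt\sim\log n$. For fixed $\eta>0$, Lemma~\ref{laplace_lem} therefore gives
\[
\sum_{k\ge\gamma_n/2}Q_k(f_B\ge\eta)\le n^{o(1)}\sum_{k\ge\gamma_n/2}\big(2\e^{-c\eta p}\big)^k\to0.
\]
Smaller $k$ are negligible by Lemma~\ref{local_lem}. Since $\eta$ is arbitrary, \eqref{fraction_eq} yields
\begin{equation}\label{first_edge_eq}
\sum_{k\ge2}Q_k(y_1\in B)=o(1+M(t)).
\end{equation}
Write
\begin{equation}\label{residual_eq}
m_k(t)=\frac1n\int N(t-z)\,\mu^{*(k-1)}(dz).
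\end{equation}
For large $n$ we have $N(\e+\eps)\le N(\e+2\eps)/2$, and hence $N(y)\le2\mu(B\cap[0,y])$ whenever $|y-\e|>2\eps$. The range $|t-z-\e|>2\eps$ thus contributes at most $2Q_k(y_1\in B)$ to \eqref{residual_eq}.

Let $x=x_n$ be bounded. We compare \eqref{residual_eq} at $t=b_n$ and at $t=b_n'=b_n+x/\theta_n$, noting that $b_n'-b_n\to0$. By \eqref{first_edge_eq}, the range $|b_n-z-\e|>3\eps$ contributes $o(1+M(b_n'))$ in both cases, after summation over $k$. In the remaining range, Definition~\ref{reg_def}(i) and the mean value theorem give, for some $y$ with $|y-\e|\le3\eps+o(1)$,
\[
\frac{N(b_n'-z)}{N(b_n-z)}=(1+o(1))\exp\big(xp\,h_n'(y)/\theta_n\big)=\e^x+O(\eps)+o(1).
\]
Hence $\sum_k|m_k(b_n')-\e^x\pi_n(k)|\le O(\eps)+o(1+M(b_n'))$. This shows first that $M(b_n')$ is bounded, and then that the sum tends to zero. The convergence is thus uniform on compact sets of $x$. For $x\le-a'$, monotonicity bounds the sum by $2\e^{-a'}+o(1)$, and $a'$ can be taken large.
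\end{proof}

\subsection{Precise asymptotics}

\begin{proposition}\label{saddle_prop}{\bf(Saddle point formula)}
Assume that $h_n\to h$ in $C^2$ on compact intervals. Let $k=k_n\to\infty$, let $\theta\sim p/\e$, and put $t=-k\psi'(\theta)$ and $\sigma^2=\varsigma^2p$. Then
\[
\theta^2\psi''(\theta)\sim\sigma^2\qquad\text{and}\qquad n\,m_k(t)\sim\frac{\e^{\theta t+k\psi(\theta)}}{\sigma\sqrt{2\pi k}}.
\]
\end{proposition}

\begin{proof}
Let $\xi=\theta Y$, where $Y$ has law $\e^{-\theta y-\psi(\theta)}\mu(dy)$. Then $k\E[\xi]=\theta t$ and $\operatorname{Var}(\xi)=\theta^2\psi''(\theta)$. If $\Sigma$ is a sum of $k$ independent copies of $\xi-\E[\xi]$, then
\begin{equation}\label{tilt_eq}
n\,m_k(t)=\e^{\theta t+k\psi(\theta)}\,\E\big[\e^\Sigma\one_{\Sigma\le0}\big].
\end{equation}

\emph{Step 1: One summand.} The variable $\xi$ need not have a density. But if $E$ is independent of $\xi$, then $\xi+E$ has the density
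\begin{equation}\label{density_eq}
g(z)=\e^{-z-\psi(\theta)}N(z/\theta).
\end{equation}
Let $x_n$ maximize $ph_n(x)-\theta x$ on $[2,3]$. Then $x_n\to\e$, and $ph_n'(x_n)=\theta$ for large $n$. The density of $(\xi+E-\theta x_n)/\sigma$ at $y$ is proportional to
\[
r_n(y)=\frac{\e^{-\theta x}N(x)}{\e^{-\theta x_n}N(x_n)},\qquad\text{where }x=x_n+\sigma y/\theta.
\]
Take $D$ as in \eqref{tails_eq}. For $x\in[1/D,D]$, Taylor's formula gives
\[
r_n(y)=(1+o(1))\exp\Big(\frac{p\sigma^2}{2\theta^2}\,h_n''(x')\,y^2\Big)
\]
for some $x'$ between $x_n$ and $x$. So $r_n(y)\to\e^{-y^2/2}$ pointwise, and $r_n(y)\le2\e^{-cy^2}$ in this range. For the other $x>0$ we use \eqref{tails_eq}, together with $\e^{-\theta x_n}N(x_n)=\e^{o(p)}$ and $|y|\le C\sqrt p\,(1+x)$. These give $r_n(y)\le\e^{-cp(1+x)}\le\e^{-|y|}$. By dominated convergence,
\begin{equation}\label{moments_eq}
\operatorname{Var}(\xi)\sim\sigma^2,\qquad \E\big|\xi-\E[\xi]\big|^3=O(\sigma^3),\qquad \int g^2=O(1/\sigma),
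\end{equation}
and the Fourier transform of $g$ satisfies $|\hat g(\omega)|=\e^{-\sigma^2\omega^2/2}+o(1)$ uniformly in $\omega\in\R$.

\emph{Step 2: The characteristic function.} Let $\chi$ be the characteristic function of $\xi-\E[\xi]$. By \eqref{moments_eq}, $\chi(y/(\sigma\sqrt k))^k\to\e^{-y^2/2}$ for each $y$, and there is $\delta>0$ such that $|\chi(\omega)|\le\e^{-\sigma^2\omega^2/4}$ for $|\omega|\le\delta/\sigma$.

Moreover, $|\chi(\omega)|^2=(1+\omega^2)|\hat g(\omega)|^2$. Fix $T$. For $\delta/\sigma\le|\omega|\le T$ and large $n$, we get $|\chi(\omega)|\le\e^{-(\sigma^2-1)\omega^2/2}+o(1)\le q$, with a constant $q<1$. By Plancherel's theorem and \eqref{moments_eq},
\[
\sigma\sqrt k\int_{\delta/\sigma\le|\omega|\le T}|\chi(\omega)|^k\,d\omega\le\sigma\sqrt k\,q^{k-2}(1+T^2)\int|\hat g|^2=O(\sqrt k\,q^k)\to0.
\]
Let $f$ be continuous and integrable, with compactly supported Fourier transform $\hat f(\omega)=\int\e^{-\mathrm i\omega z}f(z)\,dz$. Fourier inversion and the bounds above give
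\begin{equation}\label{LLT_eq}
\sigma\sqrt{2\pi k}\;\E[f(\Sigma)]=\frac{\sigma\sqrt k}{\sqrt{2\pi}}\int\hat f(\omega)\chi(\omega)^k\,d\omega\to\hat f(0)=\int f(z)\,dz.
\end{equation}

\emph{Step 3: Removing the smoothing.} Let
\[
f_0(z)=\frac{\sin^2z}{z^2}+\frac{\sin^2(z-1)}{(z-1)^2}\ge\frac c{1+z^2}.
\]
Then \eqref{LLT_eq} applies to $\e^{\mathrm i\omega z}f_0(z)$ for every real $\omega$. By L\'evy's continuity theorem, the finite measures $\sigma\sqrt{2\pi k}\,f_0(z)\P(\Sigma\in dz)$ converge weakly to $f_0(z)\,dz$. The function $\e^z\one_{z\le0}/f_0(z)$ is bounded and has one discontinuity. Integrating it gives $\sigma\sqrt{2\pi k}\,\E[\e^\Sigma\one_{\Sigma\le0}]\to1$, and \eqref{tilt_eq} completes the proof.
\end{proof}

\section{Proofs for regular edge weights}\label{regular_sec}

This section proves Theorem~\ref{class_thm}. We keep the setting of Section~\ref{df_sec}.

\subsection{The weight of the optimal path}\label{weight_ss}

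\begin{proof}[Proof of Theorem~\ref{main_thm}(a) for $C^1$-regular weights]
Fix $a\in\R$ and put $T_n=b_n+a/\theta_n$. Since $\theta_n\to\infty$, Proposition~\ref{shift_prop} gives $M(T_n)\to\e^a$ and $M(T_n-\frac12)\to0$. Also $N(\frac12)\to0$. By \eqref{Vshift_eq} with $y=\frac12$, we get $V(T_n)\to0$. As $a$ is arbitrary, $(F_n)$ is Poissonian.

Next, Definition~\ref{reg_def}(ii) and $T_n\sim\e\gamma_n$ give
\[
F(T_n)\le\exp\big(p(C_0\log(3\gamma_n)-\gamma_n)\big)\to0.
\]
By Proposition~\ref{shift_prop}, Lemma~\ref{compare_lem} applies with $\tilde m_k(y)=\pi_n(k)\e^{\theta_n(y-b_n)}$. This gives \eqref{joint_eq} uniformly in $x\le a$ and $S\subseteq\{2,3,\dots\}$. Letting $a\to\infty$ extends it to all $x$ and shows that $H_n\ge2$ whp, so that it holds for all $S\subseteq\N$.

The asymptotics of $\theta_n$ and $\phi_n$ are in Lemma~\ref{laplace_lem}. The limits \eqref{LLN} follow from \eqref{joint_eq}, Lemma~\ref{local_lem} and $\theta_nb_n\sim\log n$.
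\end{proof}

\subsection{The hopcount}\label{hop_ss}

We now assume that $h_n\to h$ in $C^2$, and prove Theorem~\ref{main_thm}(b) with $v_n$ replaced by $v=\varsigma^2s_n^2\log n$.

\begin{proof}[Proof of Theorem~\ref{main_thm}(b) for $C^2$-regular weights]
By \eqref{joint_eq}, $\dtv(H_n,\pi_n)\to0$, so it suffices to study $\pi_n$. Let $\kappa^*=-b_n/\psi'(\theta_n)=\phi_n\theta_nb_n$, and note that $\kappa^*\sim\gamma_n$. By Lemma~\ref{local_lem}, we can choose $\eps_n\to0$ so that the interval $I=[(1-\eps_n)\gamma_n,(1+\eps_n)\gamma_n]$ satisfies $\pi_n(I)\to1$ and contains $\kappa^*\pm\sqrt{\gamma_n}$.

Uniformly in real $y\in I$ we have $b_n/y\to\e$. By Lemma~\ref{laplace_lem} and strict convexity of $\psi$, the equation $-\psi'(\theta)=b_n/y$ has a unique solution $\theta(y)$, and $\theta(y)\sim p/\e$ uniformly. Put $J(y)=\theta(y)b_n+y\psi(\theta(y))$. Differentiation gives
\[
J'(y)=\psi(\theta(y)),\qquad J''(y)=-\frac{b_n^2}{y^3\psi''(\theta(y))}=-\frac{1+o(1)}v.
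\]
The last step uses Proposition~\ref{saddle_prop}. That proposition holds along arbitrary sequences, so its errors are uniform over $I$. Since $\theta(\kappa^*)=\theta_n$, we have $J(\kappa^*)=\theta_nb_n$ and $J'(\kappa^*)=0$. Also $\sigma\sqrt k\sim\sqrt v/s_n$ for $k\in I$. Hence, uniformly in integers $k\in I$,
\begin{equation}\label{pi_eq}
\pi_n(k)=(1+o(1))\,\frac{s_n}n\,\frac{\e^{J(k)}}{\sqrt{2\pi v}},\qquad J(k)=\theta_nb_n-(1+o(1))\frac{(k-\kappa^*)^2}{2v}.
\end{equation}
Let $k_0=\lfloor\kappa^*\rfloor$, and define
\[
\kappa_n=k_0+\tfrac12+v\big(J(k_0+1)-J(k_0)\big).
\]
By \eqref{pi_eq}, $\kappa_n=\kappa^*+o(1)$. Passing to subsequences, we may assume that $\liminf v>0$ or that $v\to0$.

\emph{The case $\liminf v>0$.} Here $\Theta(\kappa,v)$ is bounded away from $0$ and $\infty$. The vector $\big((2\pi v)^{-1/2}\e^{-(k-\kappa^*)^2/2v}\big)_{k\in\Z}$ changes by $o(1)$ in $\ell^1$ if its exponents are multiplied by $1+o(1)$, or if $\kappa^*$ is shifted by $o(1)$. Its mass outside $I$ is $o(1)$, because $v=o(\gamma_n)$. So \eqref{pi_eq} and $\pi_n(I)\to1$ give
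\[
\dtv\big(\pi_n,\DG(\kappa_n,v)\big)\to0,\qquad \theta_nb_n=\log(n/s_n)-\log\Theta(\kappa^*,v)+o(1).
\]
Multiplying by $\phi_n\sim s_n$ gives $\kappa^*=\phi_n\log n+o(1)$, since $s_n\log(1/s_n)\to0$. We may therefore replace $\kappa^*$ by $\phi_n\log n$ in $\Theta$.

\emph{The case $v\to0$.} We have $J'(k_0)\ge0\ge J'(k_0+1)$, and $J''\le-1/(2v)$ on $I$. So, for $i\ge1$ and arguments in $I$,
\[
J(k_0-i)\le J(k_0)-\frac{i^2}{4v},\qquad J(k_0+1+i)\le J(k_0+1)-\frac{i^2}{4v}.
\]
By \eqref{pi_eq}, $\pi_n(\{k_0,k_0+1\})\to1$. The same holds for $\DG(\kappa_n,v)$, because $\kappa_n=\kappa^*+o(1)$. By the choice of $\kappa_n$, the ratio of the weights of $k_0+1$ and $k_0$ under $\DG(\kappa_n,v)$ is $\e^{J(k_0+1)-J(k_0)}$. Under $\pi_n$ it is the same up to a factor $1+o(1)$. This proves \eqref{DG_eq}.

Finally, the larger of $\pi_n(k_0)$ and $\pi_n(k_0+1)$ lies in $[\frac13,1]$ for large $n$. So \eqref{pi_eq} gives $\theta_nb_n=\log n+O(\log\log n+1/v)$. As $s_n=o((\log n)^{-1/2})$, we conclude that
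\[
\kappa^*=\phi_n\log n+O(s_n\log\log n+1/\gamma_n)=\phi_n\log n+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conj_coro}, given Theorem~\ref{main_thm}(a),(b)]
The following hold uniformly in $\kappa$. As $v\to0$, the mass of $\{k:|k-\kappa|>\frac12+\frac\eps2\}$ under $\DG(\kappa,v)$ tends to zero. As $v\to\infty$, a Riemann sum approximation shows that $\Theta(\kappa,v)\to1$ and that $\DG(\kappa,v)$ is asymptotically normal with mean $\kappa$ and variance $v$. Combine these facts with \eqref{joint_eq} and Theorem~\ref{main_thm}(b).
\end{proof}

\section{\texorpdfstring{Proofs for $X_e\eqd Z^{s_n}$}{Proofs for powers of Z}}\label{Z_sec}

We return to the original scale, and keep the notation $p=1/s_n$ and $\gamma_n=s_n\log n$. Here $F(y)=G(y^p)$. The assumption on $G$ implies
\begin{equation}\label{G_eq}
c\min\{z,1\}\le G(z)\le C\min\{z,1\}\qquad\text{for all }z\ge0.
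\end{equation}
Let $F_\circ(y)=\lambda y^p$ for $y\ge0$. By the beta integral, $n^{k-1}F_\circ^{*k}=m_k^\circ$.

\subsection{\texorpdfstring{The case $s_n\log n\to\infty$}{The case of a diverging hopcount}}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
We have $u_n^p\sim1/(\lambda n)$ and $p=o(\log n)$. For $x$ in a compact subinterval of $(0,\infty)$, it follows that $(xu_n)^p\to0$ and $nF(xu_n)\sim x^p$, uniformly. By \eqref{G_eq}, $nF(xu_n)\le Cx^p\le x^{2p}$ for $x\ge2$ and large $n$. So the weights are $C^2$-regular with $h_n=\log$, and Theorem~\ref{class_thm} gives (a) and (b).

For (c), let $A_i=\int_0^\infty z^i\e^{-z}\,nG((z/\theta_n)^p)\,dz$. By \eqref{density_eq} with $\theta=\theta_n$, we have $A_0=1$ and $A_1=1+1/\phi_n$. Put $z^*=\theta_nn^{-s_n/2}$. For $z\le z^*$, \eqref{rate_eq} gives $G((z/\theta_n)^p)=\lambda(z/\theta_n)^p(1+O(1/\log n))$. Moreover $z^*\sim p\,\e^{\gamma_n/2-1}$, so $z^*/\log n\to\infty$. A Gamma variable of shape at most $p+2$ therefore exceeds $z^*$ with probability at most $2^{p+2}\e^{-z^*/2}=O(1/n)$. Using \eqref{G_eq} for $z>z^*$, we obtain
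\[
A_i=\lambda n\theta_n^{-p}\,\Gamma(p+1+i)\big(1+O(1/\log n)\big),\qquad i=0,1.
\]
Hence $\theta_n/\theta_n^\circ=1+O(s_n/\log n)$ and $\phi_n/s_n=1+O(1/\log n)$. Since $\theta_nb_n\sim\log n$, both $(\theta_n-\theta_n^\circ)b_n$ and $(\phi_n-s_n)\log n$ tend to zero. This proves (c), and with it the corresponding statement in Corollary~\ref{conj_coro}.
\end{proof}

For Theorem~\ref{all_thm} and the ``if'' part of Theorem~\ref{free_thm}(b), we may pass to subsequences and assume that $\gamma_n\to\gamma\in[0,\infty]$. When $\gamma=\infty$, the weights are Poissonian by Section~\ref{weight_ss}.

\begin{proof}[Proof of Theorem~\ref{all_thm} for $\gamma=\infty$]
Fix $a$ and put $T_n=b_n+a/\theta_n$. Then $M(T_n)\to\e^a$, $V(T_n)\to0$, and $T_n^p\le(3\gamma_nu_n)^p=n^{-1+o(1)}$. By \eqref{rate_eq}, $F=(1+O(1/\log n))F_\circ$ on $[0,T_n]$. Inequalities between distribution functions on $[0,T_n]$ are preserved by convolution. So $m_k=(1+o(1))m_k^\circ$ on $[0,T_n]$, uniformly in $k\le2\gamma_n=o(\log n)$.

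By Lemma~\ref{local_lem}, $\sum_{k>2\gamma_n}m_k(T_n)\to0$. The same lemma, applied with $Z$ uniform on $(0,1/\lambda)$, gives $\sum_{k>2\gamma_n}m_k^\circ(T_n)\to0$. Now apply Lemma~\ref{compare_lem} with $\tilde m_k=m_k^\circ$, and let $a\to\infty$.
\end{proof}

\subsection{\texorpdfstring{The very small $s_n$ case}{The very small s case}}

Let $\gamma_n\to\gamma<\infty$. Recall that $g_\gamma(k)=k\e^{-\gamma(1-1/k)}$, and put $g_*=\min_{k\ge2}g_\gamma(k)$. Choose $D\ge1$ with $G(z)\le D\lambda z$ for all $z\ge0$. We have $\Gamma(1+kp)\ge(kp/\e)^{kp}$ and $\Gamma(1+p)=(p/\e)^p\e^{o(p)}$. Hence, uniformly in $k$ and $x\ge0$,
\begin{equation}\label{small_eq}
m_k(x)\le D^km_k^\circ(x)\le\Big(\frac{(1+o(1))\,x}{g_\gamma(k)}\Big)^{kp}.
\end{equation}
So $M(x)\to0$ for $x<g_*$. On the other hand, by \eqref{G_eq}, $m_k(x)\ge n^{k-1}F(x/k)^k\to\infty$ for fixed $k\ge2$ and $x>g_\gamma(k)$. Thus, if $M(t_n)$ is bounded, then $\limsup t_n\le g_*$. For $y=\e^{-\gamma}/2$ we then have $M(t_n-y)\to0$ and $nF(y)\le C(\e^{\gamma_n}y)^p\to0$. By \eqref{Vshift_eq}, the weights are Poissonian. This completes the ``if'' part of Theorem~\ref{free_thm}(b).

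\begin{proof}[Proof of Theorem~\ref{all_thm} for $\gamma<\infty$]
Fix $k\ge2$ and $\eps>0$. For large $n$ and all $y\ge0$,
\[
|F(y)-F_\circ(y)|\le\big(\eps+D\one_{y>7/8}\big)F_\circ(y).
\]
Write $F^{*k}-F_\circ^{*k}$ as the sum over $0\le i<k$ of the convolutions of $F-F_\circ$ with $i$ copies of $dF$ and $k-1-i$ copies of $dF_\circ$. The bound above is non-decreasing in $y$, and $F\le DF_\circ$. After inserting the bound, we may therefore replace each $dF$ by $D\,dF_\circ$. This gives
\[
|m_k(x)-m_k^\circ(x)|\le kD^{k-1}\big(\eps+D\,\P(x\zeta>7/8)\big)\,m_k^\circ(x),
\]
where $\zeta$ has the Beta$(p+1,(k-1)p)$ distribution. Since $\zeta\toP1/k\le1/2$, we get $m_k\sim m_k^\circ$ uniformly on $(0,3/2]$.

By \eqref{small_eq}, the indices with $g_\gamma(k)\ge2$ contribute $o(1)$ to $M(3/2)$ and to $M^\circ(3/2)$. Only finitely many indices remain. Hence $\sum_{k\ge2}|m_k(x)-m_k^\circ(x)|=o(1+M^\circ(x))$ uniformly in $x\le3/2$.

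Fix $A$, and let $T_n$ be the smaller of $3/2$ and the solution of $M^\circ(x)=A$. Lemma~\ref{compare_lem} applies with $\tilde m_k=m_k^\circ$. Since $F(3/2)\to1$, its additional error is at most $\e^{-A}+o(1)$. Let $A\to\infty$.
\end{proof}

\subsection{Failure of the Poisson approximation}

\begin{proof}[Proof of Theorem~\ref{free_thm}(b), ``only if'']
Suppose that $s_n\ge s_0>0$ along a subsequence, and work along it with $t=b_n$. Then $p$ is bounded, and \eqref{G_eq} gives $F(t)\le CF(t/3)$. Since $n^2F(t/3)^3\le m_3(t)\le1$, we get $m_2(t)\le nF(t)^2\le Cn^{-1/3}$. By \eqref{renewal_eq}, $\int M(t-y)\mu(dy)\to1$.

Choose $y_0$ with $nF(y_0)=2$. If $nF(y)=r$, then \eqref{G_eq} gives $(y/y_0)^p\ge cr$, and so $y/y_0\ge(cr)^{s_0}$ when $cr\ge1$. Repeated use of \eqref{decay_eq} gives $M(t-y)\le2^{-\lfloor(cr)^{s_0}\rfloor}$. This bound is integrable in $r$, and the image of $\mu$ under $nF$ is Lebesgue measure on $[0,n]$. So there is a fixed $R$ with $U_R(t)\ge1/2$ for large $n$. By \eqref{UV_eq}, $V(t)\ge1/(4R)$, and the weights are not Poissonian.
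\end{proof}

\section{\texorpdfstring{Distributions with implicit $s_n$}{Distributions with an implicit parameter}}\label{examples_sec}

\begin{proof}[Proof of Corollary~\ref{alpha_coro}]
Here $F(y)=\exp(-\rho(\log\frac1y)^\alpha)$ on $(0,1]$. With $L=(\log n/\rho)^{1/\alpha}$, we have $u_n=\e^{-L}$, $1/s_n=\alpha\rho L^{\alpha-1}\to\infty$ and $s_n\log n=L/\alpha\to\infty$. For $x\le\e^L$,
\[
nF(xu_n)=\e^{h_n(x)/s_n},\qquad h_n(x)=\frac L\alpha\Big(1-\Big(1-\frac{\log x}L\Big)^\alpha\Big).
\]
Now $h_n(1)=0$, and $h_n'(x)=x^{-1}(1-L^{-1}\log x)^{\alpha-1}$ converges to $1/x$ in $C^1$ on compact intervals. Bernoulli's inequality gives $h_n(x)\le\log x$. So $nF(xu_n)\le x^{1/s_n}$ for $x\le\e^L$, and then also for $x>\e^L$, where the left-hand side is constant. The weights are therefore $C^2$-regular, and Theorem~\ref{class_thm} applies. The three cases follow from $v_n=\alpha^{-2}\rho^{-2/\alpha}(\log n)^{-1+2/\alpha}$.
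\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter_prop}]
Fix $\varsigma>0$. There is a compactly supported $\eta\in C^2(\R)$ with
\[
\eta(0)=\eta'(0)=0,\qquad \eta''(0)=\e^{-2}(1-\varsigma^{-2}),\qquad \max\eta''<\e^{-2}.
\]
Indeed, let $\eta''$ be even and consist of a narrow tent of the prescribed height at the origin, together with small corrections on $\pm[1,2]$ that make $\int_0^\infty\eta''(y)\,dy$ and $\int_0^\infty y\eta''(y)\,dy$ vanish. For small $\delta>0$,
\[
h(x)=\log x+\delta^2\eta\big((x-\e)/\delta\big)
\]
is a profile with the given $\varsigma$. For $j\in\N$, choose $\delta$ so that this profile, say $h_{\varsigma,j}$, is within $1/j$ of the logarithm in $C^1$. Put
\[
F_n(x)=\min\big\{1,\ n^{-1}\exp(h_{\varsigma,j}(x)/s_n)\big\}.
\]
Then $u_n=1$, and Definition~\ref{reg_def}(ii) holds with $C_0=2$. For fixed $\varsigma$ and $j$, Section~\ref{hop_ss} shows that $H_n$ is asymptotically discrete Gaussian, with centre $\phi_n\log n+o(1)$ and variance parameter $\varsigma^2s_n^2\log n$.

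For the first example, take $\varsigma=j$ and $s_n=(j\log n)^{-1/2}$. The variance parameter is $j$, so $\limsup_n\max_k\P(H_n=k)\le C/\sqrt j$. Now let $j=j_n\to\infty$, with $j_n\le\log\log n$, so slowly that $\max_k\P(H_n=k)\to0$. The resulting weights are $C^1$-regular, because $h_{j_n,j_n}\to\log$ in $C^1$, and they satisfy $s_n^2\log n=1/j_n\to0$.

For the second example, keep $\varsigma$ fixed and take $s_n=(\log n)^{-1/4}$. For each $j$, $(H_n-\phi_n\log n)/\sqrt{s_n^2\log n}\tod\varsigma\mathcal N$. Weak convergence is metrizable, so this remains true when $j=j_n\to\infty$ slowly enough. The resulting weights are again $C^1$-regular.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG89} R.~Arratia, L.~Goldstein and L.~Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17 (1989), 9--25.

\bibitem{BR60} R.~R. Bahadur and R.~Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.} 31 (1960), 1015--1027.

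\bibitem{BH12} S.~Bhamidi and R.~van der Hofstad. Weak disorder asymptotics in the stochastic mean-field model of distance. \emph{Ann. Appl. Probab.} 22 (2012), 29--69.

\bibitem{BHH13} S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra. Weak disorder in the stochastic mean-field model of distance II. \emph{Bernoulli} 19 (2013), 363--386.

\bibitem{DSS23} F.~Daly, M.~Schulte and S.~Shneer. First passage percolation on Erd\H{o}s--R\'enyi graphs with general weights. arXiv:2308.12149.

\bibitem{DK26} P.~S. Dey and D.~Kim. Mean-field fluctuations for first-passage percolation with symmetric kernels. arXiv:2611.17234.

\bibitem{EGHN13} M.~Eckhoff, J.~Goodman, R.~van der Hofstad and F.~R. Nardi. Short paths for first passage percolation on the complete graph. \emph{J. Stat. Phys.} 151 (2013), 1056--1088. arXiv:1211.4569.

\bibitem{EGHN1} M.~Eckhoff, J.~Goodman, R.~van der Hofstad and F.~R. Nardi. Long paths in first passage percolation on the complete graph I. Local PWIT dynamics. arXiv:1512.06152.

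\bibitem{EGHN2} M.~Eckhoff, J.~Goodman, R.~van der Hofstad and F.~R. Nardi. Long paths in first passage percolation on the complete graph II. Global branching dynamics. arXiv:1512.06145.

\bibitem{Har60} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{Jan99} S.~Janson. One, two and three times $\log n/n$ for paths in a complete graph with random weights. \emph{Combin. Probab. Comput.} 8 (1999), 347--361.

\bibitem{KSS20} N.~Kistler, A.~Schertzer and M.~A. Schmidt. Oriented first passage percolation in the mean field limit, 2. The extremal process. \emph{Ann. Appl. Probab.} 30 (2020), 788--811.

\bibitem{MM25} H.~Ma and P.~Maillard. Minimum-weight path in a sparse Erd\H{o}s--R\'enyi graph with signed weights. arXiv:2511.22454.

\bibitem{Sto65} C.~Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36 (1965), 546--551.

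\end{thebibliography}

\end{document}
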